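\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\pt{\partial_t}
\def\pxi{\partial_\xi}
\def\os{\omega_0^\sharp}
\def\vs{v^\sharp}
\def\wM{\widetilde M}
\def\wN{\widetilde N}
\def\cD{\mathcal D}
\def\cN{\mathcal N}
\def\cB{\mathcal B}
\def\dv{\operatorname{div}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Optimal energy threshold]{The Optimal Energy Threshold for Singularity Formation in the One Dimensional Rotating Shallow Water System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how steep a global classical solution of the one dimensional rotating shallow water system can be, in terms of its physical energy $E_0$ and its maximal potential vorticity $\os$. When $\os E_0^2$ is small, a singularity forms as soon as a weighted gradient of a Riemann invariant lies below $-CE_0^{1/5}-(1+\delta)(6\os E_0)^{1/3}$. The threshold of Cheng, Qu and Xie has size at least $\sqrt{\os-1}+E_0^{1/6}$. We then construct global solutions which show that both terms are of optimal order and that the number $6$ is sharp. The construction rests on a global existence theorem for a quasilinear Klein--Gordon equation which is uniform under Lorentz boosts.
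\end{abstract}

\maketitle

\section{Introduction and Main Results}

The one dimensional rotating shallow water system is a basic model for the competition between wave breaking and geostrophic adjustment \cite{ZMP}. In the Lagrangian mass coordinate $\xi$ it reads
\be\label{rsw}
\pt h+h^2\pxi u=0,\qquad \pt u+\pxi(h^\gamma/\gamma)=v,\qquad \pt v=-u .
\ee
Here $h>0$ is the height and $(u,v)$ is the horizontal velocity. We allow any $\gamma\ge1$, the physical value being $\gamma=2$.

Without rotation, arbitrarily weak compression leads to a singularity \cite{Lax}. With rotation there is a threshold. Cheng, Qu and Xie \cite{CQX}, building on Tadmor and Wei \cite{TW}, proved that a singularity forms below a threshold which depends on the energy. They also deduced from Delort's theorem \cite{Delort} that small, smooth, compactly supported data with constant potential vorticity give global solutions; see \cite{GHZ} for the closely related Euler--Poisson system. Shocks in rotating shallow water models are further studied in \cite{LLS,CWX}. For the Ostrovsky--Hunter equation, which describes short waves of \eqref{rsw}, breaking criteria are given in \cite{LPS} and small global solutions in \cite{GP}. The objective of this paper is to find the true size of the threshold for \eqref{rsw}.

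We need some notation. Initial data are called \emph{admissible} if $(h_0-1,u_0,v_0)\in C_0^1(\R)$ and $\inf h_0>0$. The potential vorticity $1/h+\pxi v=\omega_0(\xi)$ is independent of time, and we put $\os=\sup\omega_0\ge1$. The energy density and flux
\[
e=\frac{u^2+v^2}2+\mathcal Q(h),\qquad \mathcal Q(h)=\frac1\gamma\int_1^h(r^{\gamma-2}-r^{-2})\,dr,\qquad \Phi=\frac{u(h^\gamma-1)}\gamma
\]
satisfy $\pt e+\pxi\Phi=0$, so that $E_0=\int e\,d\xi$ is conserved. Finally,
\[
Z_j=\sqrt h\,\big[\pxi u+(-1)^jh^{\frac{\gamma-3}2}\pxi h\big]\quad(j=1,2),\qquad Z_0^\flat=\min_{\xi,j}Z_j(0,\xi).
\]

We use the following facts about admissible data \cite[Theorem 1 and Corollary 6]{CQX}. If the classical solution has a finite lifespan, then $h,1/h,u,v$ stay bounded, the $Z_j$ stay bounded above, and $\min_{\xi,j}Z_j\to-\infty$. We then say that it \emph{forms a singularity}. If the solution is global, then
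\be\label{cqx1}
Z_j(t,\xi)>-\sqrt{2\os}\qquad\text{for all }t\ge0,\ \xi\in\R,\ j=1,2 .
\ee
The criterion to be improved is \cite[Theorem 2]{CQX}: a singularity forms if
\be\label{cqx2}
Z_0^\flat<-\sqrt2\,\Big(\os-\big[1+\mathcal F_\gamma^{-1}(G_0E_0)\big]^{-2/\gamma}\Big)^{1/2}.
\ee
Here $G_0\ge2\sqrt{2\os}$ also depends on $\max Z_j(0,\cdot)$, and $\mathcal F_\gamma$ is an explicit increasing function with $\mathcal F_\gamma(\alpha)\sim32\alpha^3/(3\gamma^3)$ as $\alpha\to0$.

Our first result is on the formation of singularities.

\begin{thm}\label{thm1}
For every $\delta\in(0,1)$ there are $\ep_0,C_0>0$, depending only on $\gamma$ and $\delta$, with the following property. If admissible data satisfy $\os E_0^2\le\ep_0$ and
\be\label{crit}
Z_0^\flat<-C_0E_0^{1/5}-(1+\delta)\big(6\,\os E_0\big)^{1/3},
\ee
then the solution forms a singularity in finite time.
\end{thm}

\begin{remark}
For $E_0\le1$ the threshold in \eqref{cqx2} has size at least a constant times $\sqrt{\os-1}+E_0^{1/6}$. It tends to zero with the energy only if $\os\to1$. The threshold in \eqref{crit} is $O(E_0^{1/5})$ for every fixed $\os$, and it involves no upper bound for the initial gradients. For example, let $h_0=1$, $v_0=0$ and $u_0=KL^2\psi(\xi/L)$ with $0\ne\psi\in C_0^\infty$. If $K$ is large and then $L$ is small, these data satisfy \eqref{crit} but not \eqref{cqx2}.
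\end{remark}

The second result shows that neither term in \eqref{crit} can be improved in order.

\begin{thm}\label{thm2}
{\rm(a)} There is $c_0=c_0(\gamma)>0$ such that, for every $E\in(0,1]$, some smooth admissible data with
\[
\omega_0\equiv1,\qquad E_0\le E,\qquad Z_0^\flat\le-c_0E^{1/5}
\]
have a global classical solution.

{\rm(b)} Let $\delta\in(0,1)$, $\Omega\ge2$, and let $E>0$ be small in terms of $\gamma,\delta$. Then there is a smooth admissible steady state with
\[
\os\le\Omega,\qquad E_0\le E,\qquad Z_0^\flat\le-(1-\delta)\big(6(\Omega-1)E\big)^{1/3}.
\]
\end{thm}

For $\Omega\ge1$, let $\Theta(E,\Omega)$ be the supremum of $-Z_0^\flat$ over all admissible data with $E_0\le E$ and $\os\le\Omega$ whose solution is global. This is the best possible threshold in terms of $E$ and $\Omega$. The two theorems and \eqref{cqx1} give the following.

\begin{corollary}
If $\Omega E^2$ is small in terms of $\gamma$, then
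\[
\Theta(E,\Omega)\asymp E^{1/5}+(\Omega E)^{1/3},
\]
with constants depending only on $\gamma$. If $\Omega E^2\to0$ and $\Omega E^{2/5}\to\infty$, then $\Theta(E,\Omega)/(6\Omega E)^{1/3}\to1$. For fixed $\Omega$, one has $\Theta(E,\Omega)\asymp\min\{1,E^{1/5}\}$ for all $E>0$.
\end{corollary}

\begin{remark}
In \cite[Remark 5]{CQX} the threshold \eqref{cqx2} with $\os=1$ is described as $O(E_0^{1/3})$. Because of the square root it is of order $E_0^{1/6}$. By Theorem \ref{thm2}(a), no criterion with an exponent larger than $1/5$ can hold.
\end{remark}

\begin{remark}
We do not determine the best constant in front of $E^{1/5}$, nor the dependence of $\Theta$ on $\Omega$ when $\Omega E^2$ is large.
\end{remark}

The paper is organized as follows. Section \ref{s2} removes the geostrophic part from the gradients of the Riemann invariants and estimates what remains. Theorem \ref{thm1} is proved in Section \ref{s3} and Theorem \ref{thm2} in Section \ref{s4}. The appendix contains two algebraic propositions. Unless stated otherwise, constants depend only on $\gamma$.

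\section{Riemann Invariants and Their Ageostrophic Gradients}\label{s2}

Let $c=h^{(\gamma+1)/2}$, $\beta=(\gamma+1)/4\ge1/2$, and
\[
D_j=\pt+(-1)^jc\,\pxi,\qquad R_j=u+(-1)^j\int_1^hr^{\frac{\gamma-3}2}dr,\qquad X_j=\pxi R_j .
\]
Then $D_jR_j=v$ and $Z_j=\sqrt h\,X_j$. With $k=3-j$, one has along characteristics (see \cite[Section 2.1]{CQX})
\be\label{Xeq}
D_jX_j=\beta h(X_k-X_j)X_j+\pxi v,\qquad D_j(1/h)=X_k .
\ee
The potential vorticity enters through the term $\pxi v$. To eliminate this term, set
\[
b_j=(-1)^jv/c,\qquad Y_j=X_j-b_j .
\]
The $Y_j$ vanish on steady states. Since $D_jb_j=\pxi v-(-1)^ju/c+2\beta hb_jX_k$, we obtain for every real $\theta$
\be\label{Yeq}
D_j(h^\theta Y_j)=h^{1+\theta}\Big\{X_k\big[(\beta-\theta)Y_j-\beta b_j\big]-\beta X_j^2\Big\}+(-1)^j\frac{h^\theta u}c .
\ee

We shall use a one-sided interpolation inequality:
\be\label{onesided}
g\in C_0^1(\R),\quad g'\ge-L\qquad\Longrightarrow\qquad\|g\|_{L^\infty}^3\le3L\|g\|_{L^2}^2 .
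\ee
To prove it, integrate the square of $|g(\xi)|\ge(|g(\xi_0)|-L|\xi-\xi_0|)_+$, which holds to the right of $\xi_0$ if $g(\xi_0)>0$ and to the left if $g(\xi_0)<0$.

In this section and the next, we consider a \emph{global} solution with admissible data, $E_0>0$, and $\os E_0^2\le\ep_0$, where $\ep_0$ is small. We write
\[
\vs=(6\os E_0)^{1/3},\qquad\Lambda=E_0^{1/5}+\vs .
\]

\begin{lem}\label{lemh}
For all $t\ge0$ one has $|v|\le\vs$ and $1/2<h<2$.
\end{lem}

\begin{proof}
Since $\pxi v\le\os$, the first bound is \eqref{onesided} applied to $-v$.

There are $r,e_*>0$ such that $h\notin(1/2,2)$ implies $\max_j|R_j|\ge2r$, and $\max_j|R_j|\ge r$ implies $e\ge e_*$. Suppose that $|R_j(t,\xi_0)|\ge2r$. Let $I$ be the interval of length $2E_0/e_*$ adjacent to $\xi_0$, on the right if $R_j(t,\xi_0)>0$ and on the left otherwise. By \eqref{cqx1},
\[
\pxi R_j\ge-\sqrt{2\os/h}\ge-C\sqrt{\os}\,(1+\mathcal Q(h)).
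\]
Hence $|R_j|\ge2r-C\sqrt{\os}E_0\ge r$ on $I$. This gives $\int_Ie\,d\xi\ge2E_0$, a contradiction.
\end{proof}

\begin{lem}\label{lemY}
One has $Y_j\ge-C\Lambda$ for $t\ge0$, and $Y_j\le C(\Lambda+1/t)$ for $t>0$. Moreover,
\be\label{amp}
Z_j\ge-C\Lambda,\qquad |u|+|h-1|\le C(\Lambda E_0)^{1/3}.
\ee
\end{lem}

\begin{proof}
Take $\theta=1/4$ in \eqref{Yeq}. Consider a point where $|Y_j|=a>0$, $Y_k\operatorname{sgn}Y_j\le a$ and $|b_j|\le\nu a$. If $\nu=\nu(\gamma)$ is small, the square bracket in \eqref{Yeq} has the sign of $Y_j$. So the expression in braces is at most
\be\label{brace}
(1+\nu)(\beta-\tfrac14+\beta\nu)a^2-\beta(1-\nu)^2a^2\le-a^2/8 .
\ee

Let $q(t)=-\min_{\xi,j}h^{1/4}Y_j$, a continuous nonnegative function. Since $2\pxi u=Y_1+Y_2\ge-Cq$, inequality \eqref{onesided} gives $|u|\le C(qE_0)^{1/3}$. Suppose that $q(t)\ge C_1\Lambda$ with $C_1$ large. Then \eqref{brace} applies at a minimum point. Following the characteristic forward from this point, we see that the lower right Dini derivative of $q$ is at least
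\[
C^{-1}q^2-C(qE_0)^{1/3}\ge(2C)^{-1}q^2,
\]
where we used $E_0\le(q/C_1)^5$. Thus $q$ becomes infinite in finite time, which is impossible. Therefore $q<C_1\Lambda$ for all times. It follows that $X_j\ge-C\Lambda$, and \eqref{onesided} applied to $R_1,R_2$ gives \eqref{amp}.

Next let $\bar q(t)=\max_{\xi,j}h^{1/4}Y_j$. We now have $|u|\le C\Lambda^2$. If $\bar q(t)\ge C_2\Lambda$ with $C_2$ large, apply \eqref{brace} at a maximum point and follow the characteristic backward. The upper left Dini derivative of $\bar q$ is then at most $-C^{-1}\bar q^{\,2}$. Hence $\bar q\le C(\Lambda+1/t)$.
\end{proof}

\section{Formation of Singularities}\label{s3}

Estimate \eqref{amp} already gives \eqref{crit} with an unspecified constant in the second term. To obtain the sharp constant, we follow a single characteristic and use the flux of energy through it.

\begin{proof}[Proof of Theorem \ref{thm1}]
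We show that a global solution violates \eqref{crit}. Let $\nu\in(0,1)$ be a small number depending on $\gamma,\delta$. If $E_0^{1/5}\ge\nu\vs$, then \eqref{amp} gives $Z_0^\flat\ge-C\nu^{-1}E_0^{1/5}$, and we are done. So assume $E_0^{1/5}<\nu\vs$. Then $\Lambda\le2\vs$, and
\[
\zeta:=\sup(|u|+|h-1|)\le C(\vs E_0)^{1/3}\le C\ep_0^{1/9}.
\]
It suffices to prove that $Y_j(0,\cdot)>-\delta\vs/2$, because then
\[
Z_j(0,\cdot)=\sqrt h\,(Y_j+b_j)\ge-(1+\delta/2+C\zeta)\vs\ge-(1+\delta)\vs .
\]

Suppose that $Y_j(0,\xi_0)\le-\delta\vs/2$. Let $L(t)$ be the value of $h^\beta Y_j$ on the $j$-characteristic issued from $\xi_0$; the weight $h^\beta$ is that of Lax \cite{Lax}. By \eqref{Yeq},
\[
L'=-\beta h^{1-\beta}L^2+\mathcal R,\qquad
\mathcal R=-\beta h^{1+\beta}b_j(2Y_j+Y_k)+(-1)^jh^\beta u/c .
\]
Put $T=K/\vs$, with $K\ge1$ to be chosen. The energy crossing the characteristic is at most $E_0$, that is, $\int_0^T(ce-(-1)^j\Phi)\,dt\le E_0$. Since
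\[
ce-(-1)^j\Phi=\tfrac c2v^2+\tfrac12\big(u-(-1)^j(h-1)\big)^2+O(\zeta^3),
\]
we get $\int_0^Tv^2dt\le CKE_0$. As $\vs\ge E_0^{1/3}$, it follows that
\be\label{flux}
\int_0^T|v|\,dt\le CK(E_0/\vs)^{1/2}\le CKE_0^{1/3}.
\ee

We estimate $\int|\mathcal R|$ over any interval $[0,t]\subset[0,T]$ on which $L<0$. There $|Y_j|\le C\vs$. The term containing $u$ contributes at most $C\zeta T\le CK\nu^{5/3}\vs$. For the other term, fix $\sigma\in(0,1)$. After time $\sigma/\vs$ we use \eqref{flux} and the bound $|Y_k|\le C\vs/\sigma$ of Lemma \ref{lemY}. Before that time we use $|v|\le\vs$ and
\[
|Y_k|\le X_k+C\vs=D_j(1/h)+C\vs .
\]
Altogether,
\[
\int_0^t|\mathcal R|\le C\big(K\nu^{5/3}+K\sigma^{-1}E_0^{1/3}+\zeta+\sigma\big)\vs .
\]
Given $K$, we choose $\sigma$ and $\nu$, and then $\ep_0$, so that this is at most $|L(0)|/2$. The function $\widetilde L=L-\int_0^t\mathcal R$ is decreasing. By continuity, $L\le\widetilde L/2<0$ on $[0,T]$, and so $\widetilde L'\le-C^{-1}\widetilde L^2$. Thus $\widetilde L$ blows up before time $C/(\delta\vs)$. Taking $K>C/\delta$ gives a contradiction.
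\end{proof}

\section{Klein--Gordon Equation and Steep Global Solutions}\label{s4}

When $\omega_0\equiv1$, the system \eqref{rsw} is equivalent to
\be\label{kg0}
\pt^2v-c^2\pxi^2v+v=0,\qquad u=-\pt v,\qquad 1/h=1-\pxi v .
\ee
For $\lambda\ge1$ put $\mu=\lambda^{-2}$ and
\begin{gather*}
s+y=\lambda(t+\xi),\qquad s-y=\lambda^{-1}(t-\xi),\qquad V=\lambda^3v,\\
\partial_\pm=\partial_s\pm\partial_y,\qquad\ell=\tfrac12(\partial_+-\mu\partial_-),\qquad P=\ell V .
\end{gather*}
Then $\pxi=\lambda\ell$ and $\pxi v=\mu P$. Define $\kappa$ by $c=(1-\mu P)^{-(\gamma+1)/2}=1+\mu\kappa(P)$. Equation \eqref{kg0} becomes
\be\label{kg}
\partial_+\partial_-V+V=\ell f(P),\qquad f(P)=\int_0^P(2\kappa+\mu\kappa^2)=f_2P^2+f_3P^3+\cdots,
\ee
where $f_3\ge0$. The functions $\kappa$ and $f$ are smooth near $0$, uniformly in $\mu\in(0,1]$.

\begin{thm}\label{thmkg}
There are $\delta_0,C>0$, independent of $\mu\in(0,1]$, with the following property. If $(V,\partial_sV)|_{s=0}\in C_0^\infty$ has $H^6\times H^5$ norm $\delta\le\delta_0$, then \eqref{kg} has a smooth solution on $\R^2$, whose $H^6\times H^5$ norm is at most $C\delta$ for every $s$.
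\end{thm}

The theorems of \cite{Delort,GHZ} are stated for a fixed equation, whereas we need the uniformity in $\mu$. We first show how it is used.

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) Let $\lambda=E^{-1/5}$. Fix $\psi\in C_0^\infty(-1,1)$ equal to $y^2/2$ near $0$, and solve \eqref{kg} with data $(c_0\psi,0)$, where $c_0$ is small. This gives a smooth solution of \eqref{kg0} on $\R^2$. By finite speed of propagation it is supported in $|y|\le|s|+1$. On $t=0$ we have $|y|-|s|=|\xi|/\lambda$, so the data at $t=0$ are admissible.

At the origin $V$, $\nabla V$ and $\partial_s\partial_yV$ vanish, and $\partial_s^2V=\partial_y^2V=c_0$. Hence
\[
Z_1(0,0)=-\pxi(\pt+\pxi)v=-\lambda^{-1}\ell\,\partial_+V=-c_0E^{1/5}.
\]
The closed form $e\,d\xi-\Phi\,dt$ has the same integral over $t=0$ and over $s=0$. Therefore
\[
E_0=\frac12\int_{s=0}\big[\lambda^{-1}(e-\Phi)+\lambda(e+\Phi)\big]dy .
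\]
Now $\pt v+\pxi v=\lambda^{-2}\partial_+V$ and $\pt v-\pxi v=\lambda^{-4}\partial_-V$, while
\[
e\pm\Phi=\tfrac12(\pt v\mp\pxi v)^2+O(c_0^2\lambda^{-6}).
\]
So $E_0\le Cc_0^2\lambda^{-5}\le E$.

(b) Choose $0\le\psi\in C_0^\infty$ such that $g=\psi'$ satisfies
\[
g'\le1,\qquad\max g>1-\delta/2,\qquad\int g^2<1/3 .
\]
For instance, let $g$ be a smoothed sawtooth of slope $1$ and height slightly below $1$, followed by a long shallow negative well. Set $L^3=6E/(\Omega-1)^2$ and
\[
u=0,\qquad h^\gamma=1+\gamma(\Omega-1)L^2\psi(\xi/L),\qquad v=(\Omega-1)L\,g(\xi/L).
\]
This is a steady state with $\omega_0=1/h+(\Omega-1)g'\le\Omega$. Both $L$ and $(\Omega-1)L^2$ tend to zero with $E$, uniformly in $\Omega\ge2$. For small $E$ we thus have $E_0=3E(\int g^2+O_\psi(L^2))\le E$. Since $Z_1=-h^{-\gamma/2}v$, the bound on $Z_0^\flat$ follows.
\end{proof}

The rest of this section proves Theorem \ref{thmkg}. The strategy is that of Ifrim and Tataru \cite{IT1,IT4} for cubic defocusing equations: correct the linear conservation laws, and control the remaining errors by an interaction Morawetz estimate whose sextic term has a sign. See \cite{HIT} for modified energies for quasilinear Klein--Gordon equations. Our corrections are polynomials in finitely many derivatives of $V$, which makes their dependence on $\mu$ easy to follow. \emph{All coefficients and constants below are bounded uniformly in $\mu$.}

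\subsection{Characteristic derivatives}
Let $\tilde\kappa(P)=\int_0^P\kappa$, and define
\begin{gather*}
A=\lambda^{-1}D_2=\partial_++\mu\kappa\ell,\qquad B=\lambda D_1=\partial_--\kappa\ell,\qquad V_0=V,\\
V_1=-\lambda^2R_1=\partial_+V+\mu\tilde\kappa,\qquad V_{-1}=\lambda^4R_2=-\partial_-V+\tilde\kappa,\\
V_{n+1}=AV_n,\qquad V_{-n-1}=-BV_{-n}\qquad(n\ge1).
\end{gather*}
We have $A-\mu B=2c\ell$. Also $V_1+\mu V_{-1}=2(P+\mu\tilde\kappa)$, so $P$ is a smooth function of $V_1+\mu V_{-1}$. With $\varrho=\kappa'/(4c^2)$, a direct computation gives
\be\label{str}
\begin{gathered}
BV_1=-V_0,\qquad AV_{-1}=V_0,\\
AV_0=V_1+\mu(\kappa P-\tilde\kappa),\qquad BV_0=-V_{-1}-(\kappa P-\tilde\kappa),\\
[A,B]=-\varrho\,(V_2-\mu^2V_{-2})(A-\mu B),\\
\dv(GA+HB)=AG+BH+\varrho\,(V_2+2\mu V_0+\mu^2V_{-2})(\mu G-H).
\end{gathered}
\ee
The remaining derivatives follow from
\be\label{rec}
BV_{n+1}=ABV_n-[A,B]V_n,\qquad AV_{-n-1}=-BAV_{-n}-[A,B]V_{-n}.
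\ee
The linear parts of $A$ and $B$ are the derivations $A_0V_n=V_{n+1}$ and $B_0V_n=-V_{n-1}$. We put $\dv_0(GA+HB)=A_0G+B_0H$.

The $V_n$ with $|n|\le N$ are functions of $\partial_y^iV$ ($i\le N$) and $\partial_y^i\partial_sV$ ($i<N$), with an invertible linear part. So they can be treated as independent variables. Moreover, if $\ep=\|(V,\partial_sV)\|_{H^6\times H^5}$ is small, then
\be\label{norm}
\sum_{|n|\le6}\|V_n\|_{L^2}\asymp\ep,\qquad\sum_{|n|\le5}\|V_n\|_{L^\infty}\lesssim\ep .
\ee

An \emph{expression} is a finite sum of monomials $V_{n_1}\cdots V_{n_d}$ with coefficients smooth in $P$. Its homogeneous parts are defined by Taylor expansion. The \emph{weight} of a monomial is $\sum n_i$. Induction in \eqref{rec} gives two rules.
\begin{itemize}
\item[(R1)] A nonlinear monomial in $AV_n$ or $BV_n$ has its indices between $\min\{n,-2\}$ and $\max\{n,2\}$, and satisfies $\sum(|n_i|-2)_+\le(|n|-2)_+$.
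\item[(R2)] Let $G$ be a monomial of degree $d$ and weight $w$. The terms of degree $d+r$ in $AG$ and $\dv(GA)$ have weight $w+1$ plus a sum of $r$ \emph{shifts} from $\{\pm1,\pm3\}$. The same holds for $B$, with $w-1$ in place of $w+1$.
\end{itemize}

A monomial has \emph{type $(p,q)$} if all $|n_i|\le6$, each of $V_6$ and $V_{-6}$ occurs at most twice, and
\be\label{type}
\sum\max\{n_i-3,-1\}\le p,\qquad\sum\max\{-n_i-3,-1\}\le q .
\ee
An expression has type $(p,q)$ if its monomials do. A \emph{current of type $(p,q)$} is a vector field $J=GA+HB$, where $G$ is a polynomial of type $(p-1,q+1)$ without $V_6$, and $H$ is a polynomial of type $(p+1,q-1)$ without $V_{-6}$. By (R1), $\dv J-\dv_0J$ then has type $(p,q)$. By \eqref{norm}, the terms of $J$ of degree $d\ge2$ are $O(\ep^d)$ in $L^1$.

\subsection{Two reductions of polynomials}
Call a monomial \emph{normal} if its largest and its smallest index are both repeated.

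\begin{lem}\label{normal}
Let $1\le p,q\le6$, and let $F$ be a monomial of degree at least $3$ and type $(p,q)$. Then $F=\dv_0J+F'$, where $J$ is a current of type $(p,q)$, and $F'$ is a combination of normal monomials of type $(p,q)$ with the same degree and weight as $F$.
\end{lem}

\begin{proof}
If the largest index $n$ is simple, write $F=V_nV_{n-1}^rQ$, where $Q$ has indices at most $n-2$. Then
\[
(r+1)F=A_0(V_{n-1}^{r+1}Q)-V_{n-1}^{r+1}A_0Q,
\]
and $V_{n-1}^{r+1}QA$ is a current of type $(p,q)$. If the smallest index is simple, use $B_0$ in the same way. Each new monomial arises by moving two indices towards each other. This preserves the type, by convexity of the sums \eqref{type}. It also decreases $\sum n_i^2$, so the process stops.
\end{proof}

The \emph{symbol} of $V_{n_1}\cdots V_{n_d}$ is the sum of $\prod z_{\pi(i)}^{n_i}$ over all permutations $\pi$. The symbol of $\dv_0J$ vanishes where $\sum z_i=\sum z_i^{-1}=0$.

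For the second reduction, introduce
\[
M_{ij}=V_{i+1}V_{j-1}-V_{i-1}V_{j+1}\quad(-5\le j<i\le5),\qquad N_n=V_n^2-V_{n+1}V_{n-1}\quad(|n|\le4).
\]
On a \emph{plane wave} $V_n=\alpha z^n\sin(\theta+n\pi/2)$, $z>0$, we have $A_0=z\partial_\theta$, $B_0=z^{-1}\partial_\theta$, $M_{ij}=0$ and $N_n=\alpha^2z^{2n}$. Call a monomial \emph{straight} if its indices differ by at most $2$, and call a combination of such monomials straight as well.

If a monomial is not straight, its two extreme factors form a product $V_{i+1}V_{j-1}$ with $i>j$, which we replace by $V_{i-1}V_{j+1}+M_{ij}$. This again preserves type and weight and decreases $\sum n_i^2$. So every homogeneous polynomial of type $(p,q)$ can be \emph{straightened}:
\be\label{straighten}
F=F'+\sum(\text{const})\,M_{ij}Q .
\ee
Here $F'$ is straight, and each $V_{i+1}V_{j-1}Q$ is a monomial of type $(p,q)$ with extreme indices $i+1$ and $j-1$.

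\begin{lem}\label{straight}
Restriction to plane waves is a bijection from the straight polynomials of degree $d$ onto the span of the functions $z^w\alpha^d\sin^{d-r}\theta\cos^r\theta$ with $0\le r\le d$ and $r\equiv w\pmod2$.
\end{lem}

\begin{proof}
Up to sign, this function is the restriction of any monomial of weight $w$ with $r$ odd indices. On straight monomials, adding $2$ to a smallest index and subtracting $2$ from a largest one are inverse operations. For given $d$ and $r$, every orbit contains $V_0^{d-r}V_1^r$. So there is exactly one straight monomial for each $w\equiv r$.
\end{proof}

In particular, $F'=0$ in \eqref{straighten} if $F$ vanishes on plane waves. Note also that for a straight monomial the first sum in \eqref{type} equals $w-3d$ if all indices are at least $2$, and is at most $-1$ otherwise. The second sum behaves symmetrically.

\subsection{Stokes waves}
We use an algebraic form of Whitham's modulation theory \cite{Whitham}. It serves only to evaluate coefficients in identities, so no convergence is needed.

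Consider formal power series in $\alpha$ whose coefficients are smooth in $k\in\R$ and trigonometric polynomials in $\theta$. Adjoin an element $\eta$ with $\eta^2=0$, and let $\cN=\alpha\partial_\alpha$. For any series $\tau=\sum\tau_n(k)\alpha^n$ and $\Gamma=\sum\Gamma_n(k)\alpha^n$, the derivations
\[
\partial_y=k\partial_\theta+\eta\cN,\qquad\partial_s=\tau\partial_\theta+\eta\big(\Gamma\cN+(\cN\tau)\partial_k\big)
\]
commute. Take $\tau_0=\sqrt{1+k^2}$ and $\Gamma_0=k/\tau_0$. We solve \eqref{kg} by a series $V=\alpha\sin\theta+O(\alpha^2)$ which is odd under $(\theta,\eta)\mapsto(-\theta,-\eta)$ and has no other first harmonic. At order $\alpha^n$, treat first the terms without $\eta$ and then those with $\eta$. A harmonic of order $j\ne1$ is found by dividing by $1-j^2$. By parity, the first harmonics in the equation are $\sin\theta$ and $\eta\cos\theta$. They determine $\tau_{n-1}$ and $\Gamma_{n-1}$, which enter with the coefficients $-2\tau_0$ and $2\tau_0$.

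The identities \eqref{str} and \eqref{rec} hold for this formal solution, since they follow from \eqref{kg} by the chain rule. Its value at $\eta=0$ is the \emph{Stokes wave}, and a bar denotes the mean in $\theta$ on that wave. With $z=\tau_0+k$, $l=(z-\mu/z)/2$ and $W=\alpha\sin\theta$, one finds $\tau_1=0$ and
\be\label{stokes}
V=W-\tfrac13f_2\,\ell\big((\ell W)^2\big)+O(\alpha^3),\qquad 2\tau_0\tau_2=\tfrac23f_2^2l^6+\tfrac34f_3l^4\ge0 .
\ee

By \eqref{stokes} and the definition of $V_n$, the $\alpha^2$ term of $V_n$ is a quadratic polynomial with weights $n\pm1$, $n\pm3$, evaluated on the plane wave. After straightening, we obtain straight cubics $C_{ij}$ and $C_n$, whose weights differ from $i+j$ and $2n$ by $\pm1$ or $\pm3$, such that on the Stokes wave
\be\label{corr}
\wM_{ij}:=M_{ij}-C_{ij}=O(\alpha^4),\qquad\wN_n:=N_n-C_n=\alpha^2z^{2n}+O(\alpha^4).
\ee
These cubics have weights in $[-12,12]$, so they do not contain $V_{\pm6}$. Moreover,
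\be\label{Ctype}
C_{ij}\text{ has every type that }V_{i+1}V_{j-1}\text{ has.}
\ee
Indeed, the first sum in \eqref{type} for $C_{ij}$ is at most $\max\{i+j-6,-1\}$. This suffices if $i\ge2$. If $i\le1$, the weights are at most $4$, all indices are at most $2$, and the sum is $-3$. The second sum is symmetric. In particular $\wM_{ij}$ has type $(3,3)$.

Write a current as $J=\rho\,\partial_s+\varphi\,\partial_y$, and let $J\wedge J'=\rho\varphi'-\rho'\varphi$. Thus $B\wedge A=2c$.

\begin{lem}\label{sign}
Let $a>b$. For $n=a,b$, let $J_n$ be a current equal to $V_n^2A+V_{n+1}^2B$ plus terms of higher degree, and suppose that $\dv J_n$ has degree at least $5$. Then $\overline{J_a\wedge J_b}=X\alpha^6+O(\alpha^7)$ with $X\ge0$.
\end{lem}

\begin{proof}
On the Stokes wave $\partial_\theta(\tau\rho_n+k\varphi_n)=O(\alpha^5)$. Since
\[
\tau J_a\wedge J_b=(\tau\rho_a+k\varphi_a)\varphi_b-(\tau\rho_b+k\varphi_b)\varphi_a,
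\]
we get $\overline{J_a\wedge J_b}=\bar J_a\wedge\bar J_b+O(\alpha^7)$. The $\alpha^3$ terms of $J_n$ contain only odd harmonics, so $\bar J_n=\alpha^2J_n^{(2)}+\alpha^4J_n^{(4)}+O(\alpha^5)$. The vectors $J_a^{(2)}$ and $J_b^{(2)}$ are parallel, with first components $q_n=z^{2n}(1+z^2)/2$. Hence
\[
X=J_a^{(2)}\wedge J_b^{(4)}+J_a^{(4)}\wedge J_b^{(2)},\qquad\cN\bar J_a\wedge\cN\bar J_b=8X\alpha^6+O(\alpha^7).
\]
On the other hand, the coefficient of $\eta$ in the $\theta$-mean of $\dv J_n$ gives
\[
\cN\bar\varphi_n=-\Gamma\cN\bar\rho_n-(\cN\tau)\partial_k\bar\rho_n+O(\alpha^5).
\]
When this is substituted, $\Gamma$ cancels and $X=\frac12\tau_2q_b^2\,\partial_k(z^{2(a-b)})$. This is nonnegative by \eqref{stokes}.
\end{proof}

\subsection{Negligible terms}
Fix a time $s$ at which the norm $\ep$ is small, and set
\[
\cD=\sum\|\wM_{ij}\|_{L^2}^2 .
\]
An expression is \emph{negligible} if its $L^1$ norm is always $O(\ep\cD)$. A monomial is \emph{good} if it has degree at least $4$ and type $(5,5)$, and contains each of $V_6$ and $V_{-6}$ at most once.

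\begin{lem}\label{good}
A good monomial $Q$ satisfies $\|Q\|_{L^2}\lesssim\ep^2\cD^{1/2}$. The following are negligible: $\wM_{ij}\wM_{kl}V_n$ with $|n|\le5$; $\wM_{ij}Q$ with $Q$ good; and every expression of type $(6,6)$ and degree at least $8$.
\end{lem}

\begin{proof}
Let $m=\max_{|n|\le4}\big(\|V_n\|_{L^\infty}+\|N_n\|_{L^\infty}^{1/2}\big)\lesssim\ep$. Then $|V_3V_5|+|V_{-3}V_{-5}|\lesssim m^2$. Consequently straight cubics with $|w|\le12$ are $O(m^3)$, and straight quartics with $|w|\le17$ are $O(\ep m^3)$ in $L^2$. In particular $M_{ij}=\wM_{ij}+O(m^3)$.

A good monomial with indices $n_1\ge\dots\ge n_d$ has a quartic factor which includes $V_{n_1}V_{n_d}$ and has $|w|\le17$. Indeed, any such factor will do if $n_d\le1$ and $n_1\ge-1$. If $n_d\ge2$, take $n_1$ and the three smallest indices. Either all omitted indices are at least $3$ and $w\le17$ by \eqref{type}, or $w\le12$. The case $n_1\le-2$ is symmetric. Straightening this factor and using \eqref{norm}, we obtain
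\be\label{Qm}
\|Q\|_{L^2}\lesssim\ep^2\cD^{1/2}+\ep m^3 .
\ee

We next show that $m^3\lesssim\ep\cD^{1/2}$. Write $\partial_y=a_1A-a_2B$, where $a_i=\frac12+O(P)$. Let $|n|\le4$. At a maximum point of $|V_n|$, rule (R1) gives $a_1V_{n+1}+a_2V_{n-1}=O(m^2)$. So $V_{n+1}V_{n-1}\le Cm^4$ and $V_n^2\le N_n+Cm^4$ at that point. Since $N_n=\wN_n+O(m^3)$, it follows that $m^2\lesssim\max_n\|\wN_n\|_{L^\infty}$.

Now $A_0N_n=-M_{n+1,n}$ and $B_0N_n=M_{n,n-1}$. Hence
\[
\partial_y\wN_n+\tfrac12(\wM_{n+1,n}+\wM_{n,n-1})
\]
has degree at least $3$. It has type $(3,3)$, and its monomials contain each of $V_{\pm6}$ at most once. So its terms of degree at least $4$ are good. By \eqref{corr} its cubic part vanishes on plane waves, and is therefore a combination of terms $M_{ij}V_r$ with $|r|\le5$. Thus $\|\partial_y\wN_n\|_{L^2}\lesssim\cD^{1/2}+\ep m^3$, and
\[
m^3\lesssim\max_n\|\wN_n\|_{L^\infty}^{3/2}\lesssim\max_n\|\wN_n\|_{L^1}^{1/2}\|\partial_y\wN_n\|_{L^2}\lesssim\ep\cD^{1/2}+\ep^2m^3 .
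\]
We absorb the last term, and \eqref{Qm} gives the first assertion.

The first two kinds of terms are now clearly negligible. For the third, order the factors of a monomial by index and distribute them alternately between two monomials. The summands in \eqref{type} lie in $[-1,3]$, so the sums for the two monomials differ by at most $4$. Both monomials are therefore good, and the Cauchy--Schwarz inequality applies.
\end{proof}

\begin{lem}\label{reduce}
Let $F$ be an expression of type $(p,q)$ and degree at least $5$, with $\bar F=\sigma(z)\alpha^6+O(\alpha^7)$. Assume one of the following:
\begin{itemize}
\item[(i)] $p=q=6$, the quintic part has odd weights, and $\sigma\ge0$;
\item[(ii)] $p,q\in\{1,5\}$, the quintic part has weights in $[-13-q,13+p]$, and $\sigma=0$.
\end{itemize}
Then $F=\dv J+S+R$, where $J$ is a current of type $(p,q)$ and degree at least $5$, $R$ is negligible, and $S\ge0$. In case {\rm(ii)}, $S=0$.
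\end{lem}

\begin{proof}
We remove the homogeneous parts of degrees $5$, $6$ and $7$ in turn. Replacing $\dv_0$ by $\dv$, or $M_{ij}$ by $\wM_{ij}$, creates only terms of higher degree and of type $(p,q)$, by (R1) and \eqref{Ctype}. The final remainder is negligible by Lemma \ref{good}.

\emph{Degree 5.} A normal monomial has the form $V_a^2V_nV_b^2$ with $a\ge n\ge b$, and $|n|\le5$. If $a-b\ge3$, it equals $M_{a-1,b+1}^2V_n$ plus monomials with smaller $\sum n_i^2$. Alternating this step with Lemma \ref{normal}, we are left with monomials that are both normal and straight. Their weights satisfy $|w|\le21$ and $|w|\ne20$. Proposition \ref{quintic} expresses them, within type $(p,q)$ and up to $\dv_0J$, by terms $M_{ij}M_{kl}V_n$ with $|n|\le5$. The corresponding terms $\wM_{ij}\wM_{kl}V_n$ are negligible. They are $O(\alpha^9)$ on the Stokes wave, and divergences have mean zero. So the sextic part of the remainder has mean $\sigma(z)\alpha^6$ on plane waves.

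\emph{The mean in degree 6.} It follows that $\sigma$ is an even Laurent polynomial with exponents in $[-24,24]$. Being nonnegative, it is a sum of two squares of real Laurent polynomials. Splitting these into even and odd parts, we get $\sigma=\sum_{i=1}^4\sigma_i^2$, where each $\sigma_i$ is even or odd and has exponents in $[-12,12]$. The coefficients are bounded because $\sigma_i^2\le\sigma$. By Lemma \ref{straight} there is a straight cubic $K_i$ which restricts to $\sqrt2\sigma_i\alpha^3\sin\theta$ or to $\sqrt2\sigma_i\alpha^3\cos\theta$. We subtract $S=\sum K_i^2$, which has type $(6,6)$ and vanishes in case (ii).

\emph{Degrees $d=6,7$.} The part $F_d$ now has mean zero on plane waves; for $d=7$ this is automatic. Take the mean-zero primitive in $\theta$ of its component of weight $w$. By Lemma \ref{straight}, this component agrees on plane waves with $A_0G$ if $w\ge0$, and with $B_0H$ if $w<0$, where $G$ and $H$ are straight of weights $w-1$ and $w+1$. These weights have modulus at most $3d+5<4d+2$, so $V_{\pm6}$ do not occur. By the observation after Lemma \ref{straight}, the resulting current $J$ and $\dv_0J$ have type $(p,q)$.

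Now $F_d-\dv_0J$ vanishes on plane waves, so it is a combination of the terms $M_{ij}Q$ in \eqref{straighten}. Each $Q$ is good. Indeed, if the deleted largest index is at least $5$, deleting the two extreme factors lowers the first sum in \eqref{type}. Otherwise that sum is at most $d-2\le5$ for $Q$. The second sum is symmetric. Hence $\wM_{ij}Q$ is negligible.
\end{proof}

\subsection{Approximate conservation laws}
Let $\mathcal A=\{5,3,2,0,-1,-3,-4,-6\}$. For $a\in\mathcal A$, the number $2a+1$ is not divisible by $3$.

\begin{lem}\label{laws}
For each $a\in\mathcal A$ there is a current $J_a$, equal to $V_a^2A+V_{a+1}^2B$ plus terms of higher degree, such that $\dv J_a$ is negligible and has degree at least $5$. Its type is $(5,1)$ for $a=5$, $(1,5)$ for $a=-6$, and $(1,1)$ otherwise. Its cubic terms have odd weights.
\end{lem}

\begin{proof}
\emph{Step 1: starting currents.} For $a=2,0,-1,-3$ we start from $V_a^2A+V_{a+1}^2B$, which is annihilated by $\dv_0$.

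For $a=3,5$, keep in (R2) only the terms whose shifts all equal $3$. With $\varrho_0=\varrho(0)$, the rules \eqref{str} and \eqref{rec} reduce to $AV_n=V_{n+1}$ and
\begin{gather*}
BV_3=-V_2+3\varrho_0V_2V_3,\qquad[A,B]=-\varrho_0V_2A,\\
\dv(GA+HB)=AG+BH-\varrho_0V_2H .
\end{gather*}
This is the Ostrovsky--Hunter limit $\mu=0$. We use its transformation to the Tzitz\'eica equation \cite{GP} and two known conservation laws of the latter \cite{DB}. Put
\[
\phi=\tfrac13\log(1-3\varrho_0V_3),\qquad\hat A=e^{-\phi}A,\qquad\phi_n=\hat A^n\phi,\qquad g(\phi)=\tfrac13(e^{-\phi}-e^{2\phi}).
\]
Under the reduced rules, $B\phi=\varrho_0V_2$, $[\hat A,B]=0$, $B\phi_1=g$, and $\dv(GA+e^\phi HB)=e^\phi(\hat AG+BH)$. Using $g''=g'+2g$, one checks that this divergence vanishes for
\begin{align*}
a=3:\quad&H=\phi_1^2,\qquad G=-2\textstyle\int_0^\phi g,\\
a=5:\quad&H=\phi_3^2+\tfrac53\phi_2^3+5\phi_1^2\phi_2^2+\tfrac13\phi_1^6,\qquad G=-g'\phi_2^2-2g''\phi_1^2\phi_2-(g'-g)\phi_1^4 .
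\end{align*}
We start from the Taylor polynomial of degree $5$ of $\varrho_0^{-2}(GA+e^\phi HB)$. Its coefficients are polynomials in $\varrho_0$. It has the required quadratic part and type, since the monomials of $\phi_n$ have indices $n_i\ge3$ and $\sum(n_i-3)=n$.

For $a=-4,-6$, keep instead the shifts $-3$. This gives the same reduced rules for the variables $(-1)^{n+1}V_{-n}$, with $A$ and $B$ exchanged and $\varrho_0$ replaced by $\mu^3\varrho_0$. We use the same two currents.

In all cases the terms of degree $d$ in the divergence have weight $2a+1$ plus $d-2$ shifts. For $d\le5$, the largest such weight is absent if $a=3,5$, and the smallest is absent if $a=-4,-6$. By (R2), corrections made with Lemma \ref{normal} preserve these properties.

\emph{Step 2: cubic terms.} The normal cubics are the $V_n^3$. Their symbols are independent on the set of points $z(1,\iota,\iota^2)$, where $\iota=e^{2\pi i/3}$, and there $\sum z_i=\sum z_i^{-1}=0$. So Lemma \ref{normal} removes the cubic part of the divergence if its symbol vanishes on that set.

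This condition depends only on the quadratic part of the current. We may thus test it on $U_a^2\partial_++U_{a+1}^2\partial_-$, where $U_n=\partial_+^nV$ and $U_{-n}=(-\partial_-)^nV$ for $n\ge0$. By \eqref{kg}, the divergence of this field is
\[
2U_{a+1}\partial_+^a\ell f(P)\quad(a\ge0),\qquad-2U_a(-\partial_-)^{-a-1}\ell f(P)\quad(a<0).
\]
On the set above, its cubic symbol is a multiple of $\prod(z_i+\mu/z_i)\cdot\sum z_i^{2a+1}$. This vanishes because $3\nmid2a+1$.

\emph{Step 3: higher terms.} The quartic part has odd weights, while the normal quartics $V_n^2V_r^2$ have even weights. So Lemma \ref{normal} removes it. The quintic part now has even weights. By Step 1 they lie in $[-14,18]$ for $a=5$, in $[-18,14]$ for $a=-6$, and in $[-14,14]$ otherwise. A divergence has mean zero, so Lemma \ref{reduce}(ii) completes the construction.
\end{proof}

\subsection{The interaction estimate}

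\begin{proof}[Proof of Theorem \ref{thmkg}]
We use the local theory for quasilinear wave equations \cite[Chapter VI]{Hor} and the symmetry $V(s,y)\mapsto-V(-s,-y)$. It then suffices to consider a smooth solution whose norm is at most a small number $\ep$ on $[0,T]$, and to improve this bound.

Take $c_{ab}>0$ and the positive definite form $\cB$ from Proposition \ref{quartic}. Summing over $(a,b)=(5,3),(-4,-6),(5,-6)$, set
\[
\mathcal W=\sum c_{ab}J_a\wedge J_b=2c\sum c_{ab}(H_aG_b-G_aH_b),\qquad J_a=G_aA+H_aB .
\]
By Lemma \ref{laws}, $\mathcal W$ has type $(6,6)$. By Proposition \ref{quartic}, its quartic part is $2\cB(M)+\dv_0J'$, where $J'$ has type $(6,6)$ and $\dv_0J'$ has even weights. Hence
\[
F=\mathcal W-2\cB(\wM)-\dv J'
\]
has type $(6,6)$, degree at least $5$, and odd quintic weights. By \eqref{corr} and Lemma \ref{sign}, its mean is $\sigma\alpha^6+O(\alpha^7)$ with $\sigma\ge0$. Lemma \ref{reduce}(i) yields
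\be\label{W}
\mathcal W\ge2\cB(\wM)+\dv J''+R,
\ee
where $R$ is negligible and $\|J''\|_{L^1}\lesssim\ep^4$.

Let $\rho_a$ be the $\partial_s$ component of $J_a$, and
\[
I(s)=\sum c_{ab}\iint_{y'<y}\rho_a(s,y)\rho_b(s,y')\,dy'dy .
\]
Then $|I|\lesssim\ep^4$, and Lemma \ref{laws} gives $I'=-\int\mathcal W\,dy+O(\ep^3\cD)$. Integrating \eqref{W}, we find
\[
\int_0^T\cD\,ds\lesssim\ep^4+\ep\int_0^T\cD\,ds,\qquad\text{and so}\qquad\int_0^T\cD\,ds\lesssim\ep^4 .
\]
Therefore $\int\rho_a\,dy=\|V_a\|_{L^2}^2+\|V_{a+1}\|_{L^2}^2+O(\ep^3)$ varies by $O(\ep^5)$ on $[0,T]$. Every $n$ with $|n|\le6$ equals $a$ or $a+1$ for some $a\in\mathcal A$. By \eqref{norm},
\[
\sup_{[0,T]}\|(V,\partial_sV)\|_{H^6\times H^5}^2\le C_1(\delta^2+\ep^3),\qquad C_1\ge1 .
\]
Take $\ep=2\sqrt{C_1}\,\delta$ with $\delta$ small. A continuity argument finishes the proof.
\end{proof}

\appendix
\section{Two algebraic propositions}

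For homogeneous polynomials, write $F\equiv F'$ if the procedure of Lemma \ref{normal} reduces $F-F'$ to zero. If $F-F'$ has type $(p,q)$ with $1\le p,q\le6$, it is then $\dv_0$ of a current of that type. Let $\Delta_{a,b}=V_{a+1}^2V_b^2-V_a^2V_{b+1}^2$.

\begin{prop}\label{quartic}
There are a positive definite quadratic form $\cB$ in the variables $M_{ij}$, with terms of even weight only, and positive constants $c_{ab}$, such that
\[
\cB(M)\equiv c_{5,3}\Delta_{5,3}+c_{-4,-6}\Delta_{-4,-6}+c_{5,-6}\Delta_{5,-6}.
\]
\end{prop}

\begin{proof}
Let $4\langle F\rangle$ be the symbol of a quartic $F$ at $(x_1,-x_1,x_2,-x_2)$. Put $S_{p,q}=x_1^{2p}x_2^{2q}+x_1^{2q}x_2^{2p}$ for integers $p,q$, and $S_{p,q}=0$ otherwise. Then
\begin{align*}
\langle V_p^2V_q^2\rangle&=(-1)^{p+q}S_{p,q}+2S_{\frac{p+q}2,\frac{p+q}2},\\
\langle M_{ij}M_{kl}\rangle&=(-1)^{k+l}\Big(\frac{x_1}{x_2}-\frac{x_2}{x_1}\Big)^2\Big(S_{\frac{i+k}2,\frac{j+l}2}-S_{\frac{i+l}2,\frac{j+k}2}\Big).
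\end{align*}
By the first formula the normal quartics have independent values of $\langle\cdot\rangle$. So $F\equiv0$ if and only if $\langle F\rangle=0$. In particular,
\be\label{dets}
\Delta_{5,3}\equiv M_{5,4}^2,\qquad\Delta_{-4,-6}\equiv M_{-4,-5}^2,\qquad\Delta_{5,-6}\equiv\sum_{i=1}^5M_{i,-i}^2+\tfrac{11}2M_{1,0}M_{0,-1}.
\ee

Let $\mathcal L$ be the space of quadratic forms in the $M_{ij}$ that are $\equiv$ to a combination of these three. Suppose that $\mathcal L$ contains no positive definite form. By separation, a nonzero positive semidefinite matrix is orthogonal to $\mathcal L$. So there are Euclidean vectors $e_{ij}$, not all zero, on which every form in $\mathcal L$ vanishes when products are read as inner products.

By \eqref{dets}, $e_{5,4}=e_{-4,-5}=0$. The relations $M_{i+1,i}^2\equiv M_{i+2,i+1}M_{i,i-1}$ then give $e_{i+1,i}=0$ for all $i$. The last relation in \eqref{dets} gives $e_{5,-5}=0$. For $i-j\ge2$, modulo quadratic forms in the $M_{n+1,n}$, we have
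\[
M_{ij}^2\equiv-M_{i+1,j}M_{i-1,j}\quad(i\le4),\qquad M_{ij}^2\equiv-M_{i,j+1}M_{i,j-1}\quad(j\ge-4).
\]
The first relation gives $e_{i,-5}=0$ for all $i$, and the second then gives $e_{ij}=0$ for all $i,j$. This is a contradiction.

So $\mathcal L$ contains a positive definite form $\cB$. Averaging over $M_{ij}\mapsto(-1)^{i+j}M_{ij}$ removes its terms of odd weight, which are $\equiv0$. By the second formula above, the $c_{ab}$ are the coefficients of $M_{5,4}^2$, $M_{-4,-5}^2$ and $M_{5,-5}^2$ in $\cB$. Hence they are positive.
\end{proof}

\begin{prop}\label{quintic}
Let $F$ be a normal and straight quintic monomial whose weight satisfies $|w|\le21$ and $|w|\ne20$. Then $F$ is $\equiv$ to a combination of terms $M_{ij}M_{kl}V_n$ with $|n|\le5$, of type $(p,q)=(6,6)$. One may take $p=5$ if $w\le18$ and $p=1$ if $w\le14$, and likewise for $q$ and $-w$.
\end{prop}

\begin{proof}
Denote a monomial by the list of its indices, with $\bar1=-1$. Up to a common translation of the indices, $F$ is one of
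\[
[22211],\quad[33111],\quad[33211],\quad[22222],\quad[33311],\quad[33222].
\]
Let $x=[33211]$ and $x'=[22222]$. The procedure of Lemma \ref{normal} gives
\begin{gather*}
[43110]\equiv[32211]\equiv0,\qquad 2[33210]\equiv[42111]\equiv-[33111],\\
[32221]\equiv-\tfrac14x',\qquad[42211]\equiv[33220]\equiv\tfrac12x'-2x,\qquad[43210]\equiv\tfrac54x-\tfrac14x',\\
[52210]\equiv[4322\bar1]\equiv\tfrac54x'-\tfrac{13}2x,\qquad[5222\bar1]\equiv\tfrac{27}2x-\tfrac52x',\\
[43221]\equiv[52221]\equiv-\tfrac23[43320]\equiv[33222],\qquad[53220]\equiv2[44211]+4[33222].
\end{gather*}
Put $L_n=M_{n+2,n+1}=V_{n+3}V_n-V_{n+2}V_{n+1}$. These relations and their reflections under $n\mapsto4-n$ give
\begin{align*}
L_0L_1V_1&\equiv\tfrac32[33111],&L_0L_1V_3&\equiv\tfrac32[33311],\\
4L_0L_1V_2&\equiv21x-6x',&4L_{-1}L_2V_2&\equiv111x-21x',\\
(L_0L_2-2L_1^2)V_2&\equiv\tfrac{15}2[33222],&(L_{-1}L_1-2L_0^2)V_2&\equiv\tfrac{15}2[22211].
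\end{align*}
The middle pair can be solved for $x$ and $x'$, so all six monomials are represented.

Translating the indices by $r$ adds $5r$ to the weight. The conditions $w\le21$ and $w\ne20$ mean that $r\le2$ for the identities of weights $8,9,11$, and $r\le1$ for those of weights $10,12$. Then all indices are at most $6$, and the single factor $V_n$ has $n\le5$. By inspection, the first sum in \eqref{type} is at most $6$. It is at most $4$ if $w\le19$, and at most $0$ if $w\le14$. The list of identities is invariant under reflection, which gives the corresponding bounds for negative indices.
\end{proof}

\end{document}
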